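\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
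\newcommand{\bd}{{\bf d}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\Mb}{\overline{\mathcal M}}

\begin{document}

\title[The degrees of quantum $K$-theory]{The degrees of quantum
  $K$-theory\\ in Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  For every generalized flag variety $X$ of Picard rank one, we
  determine exactly which powers of $q$ occur in the structure
  constants of the small quantum $K$-theory ring of $X$.  In the
  classical types the largest exponent is the minimal degree of a
  rational curve through two general points.  The exponents form an
  interval except when $X=E_8/P_4$, where they are $0,1,\dots,28$ and
  $30$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X=G/P$ be the quotient of a simple, simply connected complex
algebraic group by a maximal parabolic subgroup.  The (small) quantum
$K$-theory ring $\QK(X)$ of Givental \cite{givental:wdvv} and Lee
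\cite{lee} deforms the Grothendieck ring $K(X)$, so that two classes
$\al,\beta\in K(X)$ have a product of the form
\[
\al\star\beta=\sum_{d\geq0}(\al\star\beta)_d\,q^d
\]
with coefficients in $K(X)$.  We say that the degree $d$ {\em
  occurs\/} in $\QK(X)$ if $(\al\star\beta)_d\neq0$ for some $\al$ and
$\beta$.  In contrast to quantum cohomology, no dimension count limits
the degrees that occur.

Let $d_X(2)$ be the minimal degree of a rational curve through two
general points of $X$.  Buch, Chaput, Mihalcea, and Perrin showed that
$d_X(2)$ is the largest degree that occurs when $X$ is cominuscule
\cite{bcmp:comin}, extending the case of Grassmannians \cite{bm}.  The
same holds for $\IG(2,2n)$ by work of Benedetti, Perrin, and Xu
\cite{bpx}.  For general $X$, the main theorem of \cite{bcmp:rc}
bounds the degrees by $d<d_{\rm rc}+d_{\rm cl}$, provided that the
three-point Gromov-Witten varieties are rationally connected in all
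degrees $d\geq d_{\rm rc}$; here $d_{\rm cl}$ is the number of lines
needed to join two general points.  Both summands are at least
$d_X(2)$.  Finiteness was later established for all flag varieties by
Kato \cite{kato:loop,kato:partial} and by Anderson, Chen, and Tseng
\cite{act}; see also \cite{chow.leung}.  These results leave open the
problem, posed in \cite[Remark~4.5]{bcmp:rc}, of finding the largest
degree that occurs.  In this paper we find all degrees that occur.

We number the simple roots as in Bourbaki.  Let $\om$ and $\om^\vee$
be the fundamental weight and coweight that define $P$, and let $\eta$
be the unique minuscule or zero coweight for which $\om^\vee+\eta$
lies in the coroot lattice.  Set
\[
m(X)=\langle\om,\om^\vee+\eta\rangle\,.
\]

\begin{thm1}\label{thm:main}
  The degree $d$ occurs in $\QK(X)$ if and only if $0\leq d\leq m(X)$
  and $(X,d)$ is different from $(F_4/P_3,6)$ and $(E_8/P_4,29)$.  The
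  power $q^d$ occurs in $[\cO_\pt]\star[\cO_\pt]$ if and only if, in
  addition, $d\geq d_X(2)$.
\end{thm1}

The number $m(X)$ can be read off from the inverse Cartan matrix,
while $d_X(2)$ is the pairing of $\om$ with the sum of the coroots of
Kostant's cascade \cite{barligea}.  In the classical types the two
numbers agree:
\[
\begin{array}{c|cccc}
X & \Gr(k,n) & \IG(k,2n) & \OG(k,n),\ k<\frac n2-1 & \OG(n,2n)\\ \hline
m(X)=d_X(2) & \min(k,n-k) & k & 2\lceil k/2\rceil & \lfloor n/2\rfloor
\end{array}
\]
Recall here that $\OG(n-1,2n-1)\cong\OG(n,2n)$.  In the exceptional
types the values for $P_1,P_2,\dots$ are as follows.
\[
\begin{array}{c|l|l}
G & m(X) & d_X(2)\\ \hline
G_2 & 2,2 & 2,2\\
F_4 & 2,6,6,2 & 2,6,4,2\\
E_6 & 2,2,5,6,5,2 & 2,2,4,6,4,2\\
E_7 & 2,5,6,12,10,4,3 & 2,5,6,8,7,4,3\\
E_8 & 4,8,14,30,20,12,6,2 & 4,8,10,14,12,8,6,2
\end{array}
\]
Thus the cominuscule bound $d\leq d_X(2)$ extends to all isotropic
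Grassmannians, and it fails for exactly nine entries of the second
table.  Quantum $K$-theory can also involve higher powers of $q$ than
quantum cohomology.  For example, $E_8/P_4$ has dimension $106$ and
index $9$, so the degrees in its quantum cohomology are at most $23$,
whereas the square of a point in $\QK(E_8/P_4)$ has degrees
$14,15,\dots,28$ and $30$.

The proof rests on a criterion, valid for all flag varieties, which
says that $d$ occurs exactly when a log canonical divisor on
$\Mb_{0,3}(X,d)$ is effective relative to $X^3$.  It is a relative
form of the vanishing argument that Buch, Chaput, Mihalcea, and Perrin
use to prove positivity in \cite{bcmp:pos}.  We obtain the bound
$d\leq m(X)$ from the $K$-theoretic Peterson map.  The main work is
then to decide the criterion for $d_X(2)<d\leq m(X)$, by constructing
either an effective divisor or a moving curve of negative degree.

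\section{Stable maps and logarithmic forms}\label{sec:maps}

Fix a maximal torus and a Borel subgroup $T\subset B\subset P$, with
roots $R$, positive roots $R^+$, coroot lattice $Q^\vee$, and Weyl
group $W$.  Through Theorem~\ref{thm:crit} the parabolic subgroup $P$
may be arbitrary.  A character $\la$ of $P$ defines a line bundle
$\cL_\la$ on $X$, which has degree $\langle\la,e\rangle$ on curves of
class $e$.  We write line bundles additively when convenient, and we
call a Weil divisor class {\em effective\/} if it contains an
effective divisor.

For an effective degree $d$, the Kontsevich space
$M=M_d=\Mb_{0,3}(X,d)$ is an irreducible projective variety.  Locally
it is a finite quotient of a smooth variety, on which the boundary has
normal crossings \cite{fp,kp}.  Let $\ev=(\ev_1,\ev_2,\ev_3):M\to X^3$
be the evaluation map.  The boundary divisors are $D_{i,e}$, for
$0\leq i\leq3$ and $0<e\leq d$.  A general point of $D_{i,e}$ consists
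of a main component and a {\em tail\/} of degree $e$; the tail carries
no marked point if $i=0$, and only the $i$-th marked point otherwise.
Set $D_i=\sum_eD_{i,e}$.

For a sequence $\bd=(d_0,\dots,d_r)$ of effective degrees with sum $d$
and $d_j\neq0$ for $j>0$, let $M_\bd\subset M$ be the closure of the
locus of chains with these degrees, where the first two marked points
lie on the first component and the third on the last.  As in
\cite[\S4]{bcmp:rc}, the quantum product is given by
$(\al\star\beta)_d=\pi_{3*}(\pi_1^*\al\cdot\pi_2^*\beta\cdot\Phi_d)$,
where $\pi_i:X^3\to X$ are the projections and
\begin{equation}\label{eq:Phi}
  \Phi_d=\sum_\bd(-1)^r\ev_*[\cO_{M_\bd}]=\ev_*[\cO_M(-D_3)]\in K(X^3)\,.
\end{equation}
The second equality is inclusion-exclusion; see \cite[Remark~5.3]{bm}
and \cite[Prop.~2.2]{bcmp:pos}.  By the K\"unneth formula and
Poincar\'e duality, $d$ occurs in $\QK(X)$ if and only if
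$\Phi_d\neq0$.

Let $M^\circ\subset M$ be the smooth open subset of stable maps with at
most one node and no automorphisms.  Its complement has codimension at
least two, since a non-constant map $\bP^1\to X$ has finitely many
automorphisms and only the identity fixes a general point.  Divisor
classes on $M$ can therefore be computed on $M^\circ$.  Let
$\pi:\cC\to M^\circ$ be the universal curve, $f:\cC\to X$ the
universal map, and $g:\cC\to\bP^1$ the map that contracts the tails
and sends the marked points to $0,1,\infty$.  Then $(\pi,g)$ is the
blow-up of $M^\circ\times\bP^1$ along disjoint smooth centers, one
section over each $D_{i,e}$.  Let $E_{i,e}$ be the exceptional
divisors and set $\xi=g^*\cO(1)$.  There are divisor classes $H_\la$
on $M$, linear in $\la$, such that
\begin{equation}\label{eq:pull}
  f^*\cL_\la=\pi^*H_\la+\langle\la,d\rangle\,\xi
  -\sum_{i,e}\langle\la,e\rangle E_{i,e}\,.
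\end{equation}
Restriction to the marked sections gives
\begin{equation}\label{eq:H}
  H_\la=\ev_i^*\cL_\la+\sum_e\langle\la,e\rangle D_{i,e}
  \qquad\text{for } i=1,2,3.
\end{equation}
If $\cL_\la$ is very ample, then $H_\la=\varphi^*\cO(1)$ for a
morphism $\varphi$ from $M$ to a projective space of quasimaps; see
\cite{givental:equiv} and \cite[\S3]{bcmp:pos}.  This morphism is
injective on maps with irreducible domain.  On $D_{i,e}\cap M^\circ$
it records only the map on the main component and the position of the
node.

Since $\cO(-jE_{i,e})$ has Euler characteristic $j+1$ on the tails
over $D_{i,e}$, we have
\begin{equation}\label{eq:det}
  \det R\pi_*\cO\Big(\pi^*H+n\xi-\sum k_{i,e}E_{i,e}\Big)
  =(n+1)H-\sum\tfrac12k_{i,e}(k_{i,e}+1)D_{i,e}
\end{equation}
for every divisor class $H$ and all integers $n$ and $k_{i,e}$.  The
canonical class of a Kontsevich space is computed modulo torsion in
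\cite{jong.starr}.  We need the following integral form.

\begin{lemma}\label{lem:K}
  We have $K_M=-\det R\pi_*f^*T_X-2D_0-D_1-D_2-D_3$.
\end{lemma}
\begin{proof}
  The relative canonical class of $\pi$ is $K_\pi=-2\xi+\sum E_{i,e}$,
  and the $i$-th marked section has class $\xi-\sum_eE_{i,e}$.  The
  logarithmic tangent bundle of the pointed curve is therefore
  $T^{\log}_\pi=-\xi-\sum_eE_{0,e}$, and \eqref{eq:det} gives $\det
  R\pi_*T_\pi^{\log}=-D_0$.  By deformation theory, the tangent bundle
  of $M^\circ$, logarithmic along the boundary, is the cone of
  $R\pi_*T_\pi^{\log}\to R\pi_*f^*T_X$.  Now take determinants.
\end{proof}

The choice of boundary in the next proof is taken from
\cite[\S\S3--4]{bcmp:pos}.

\begin{thm}\label{thm:crit}
  The following are equivalent.
  \begin{itemize}
  \item[(a)] $\Phi_d\neq0$.
  \item[(b)] The sheaf $\cG_d=\ev_*\cO_M(K_M+D_3)$ is not zero.
  \item[(c)] $K_M+D_3+\ev^*A$ is effective for some line bundle $A$ on
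    $X^3$.
  \end{itemize}
  We have $([\cO_\pt]\star[\cO_\pt])_d\neq0$ if and only if these
  conditions hold and $\ev_1\times\ev_2:M\to X^2$ is surjective.
\end{thm}
\begin{proof}
  The projection formula shows that (b) and (c) are equivalent.
  Choose $\cL_\la$ very ample and set
  $\Delta=\sum_e(1-\epsilon\langle\la,e\rangle)D_{3,e}$ for a small
  rational number $\epsilon>0$.  The variety $M$ is $\mathbb
  Q$-factorial and its smooth charts are unramified in codimension
  one, so $(M,\Delta)$ is klt.  By \eqref{eq:H}, the class
  $D_3-\Delta=\epsilon(H_\la-\ev_3^*\cL_\la)$ is nef and big relative
  to the map $M\to\ev(M)$.  The relative Kawamata-Viehweg theorem
  \cite[Thm.~1-2-5, Remark~1-2-6]{kmm} states that the higher direct
  images of $\cO_M(N)$ vanish whenever $N$ is a $\mathbb Q$-Cartier
  Weil divisor and $N-K_M-\Delta$ is relatively nef and big.  Hence
  $R\ev_*\cO_M(K_M+D_3)=\cG_d$.

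  The sheaf $\cO_M(-D_3)$ is maximal Cohen-Macaulay, being locally the
  sheaf of invariants of a line bundle on a smooth chart.  Its
  Grothendieck dual is thus a shift of $\cO_M(K_M+D_3)$.  Duality for
  $\ev$ and \eqref{eq:Phi} now give
  \begin{equation}\label{eq:dual}
    \Phi_d=\pm[\cG_d]^\vee\cdot[\cO(K_{X^3})]\,.
  \end{equation}
  A non-zero sheaf on a projective variety has a non-zero Hilbert
  polynomial, so (a) and (b) are equivalent.

  Finally, $([\cO_\pt]\star[\cO_\pt])_d$ is the restriction of
  $\Phi_d$ to $\{(x,y)\}\times X$.  For general $(x,y)$, generic
  flatness and \eqref{eq:dual} show that this class is non-zero
  exactly when the support of $\cG_d$ meets $\{(x,y)\}\times X$.
  Since $\cG_d$ is torsion free on $\ev(M)$, its support is either
  empty or all of $\ev(M)$.
\end{proof}

From now on $P$ is maximal, and degrees in $X$ are integers.  Let $L$
be the Levi subgroup of $P$, with roots $R_L$.  For each $d\in\Z$
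there is a unique $\wt d\in Q^\vee$, the {\em Peterson lift}, such that
$\langle\om,\wt d\rangle=d$ and $\langle\al,\wt d\rangle\in\{0,-1\}$
for all $\al\in R_L^+$.  Let $P'\subset P$ be the standard parabolic
subgroup whose Levi subgroup has roots $R'=\{\al\in R_L\mid
\langle\al,\wt d\rangle=0\}$.  We will use the following result from
\cite{woodward}.

\begin{prop}[Woodward]\label{prop:lift}
  A general map $f:\bP^1\to X$ of degree $d\geq0$ has lifts to $G/B$
  of degree $\wt d$.  They all induce the same map $f':\bP^1\to G/P'$,
  and evaluation at $\infty$ is a bijection from the set of these
  lifts to the fiber of $G/B\to G/P'$ over $f'(\infty)$.
\end{prop}

We also record an elementary fact.

\begin{lemma}\label{lem:sum}
  Every element $e$ of the root lattice of a root system is a sum of
  roots $\beta_k$ with $|e|^2\geq\sum|\beta_k|^2$.  If $e\geq0$, then
  these roots can be chosen positive.
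\end{lemma}
\begin{proof}
  Use as few (positive) roots as possible.  Two roots with negative
  inner product add up to a root or to zero, so all the inner products
  are non-negative.
\end{proof}

\section{The affine Grassmannian}\label{sec:bound}

Let $\Lambda^\vee$ be the coweight lattice and $\wt
W=W\ltimes\Lambda^\vee$ the extended affine Weyl group.  The set $\wt
W^-$ of minimal representatives for $\wt W/W$ consists of the elements
$x=wt_{-\nu}$ for which the numbers
\[
\ell_\al(x)=\begin{cases}
  \langle\al,\nu\rangle & \text{if } w\al>0,\\
  \langle\al,\nu\rangle-1 & \text{if } w\al<0
\end{cases}
\]
are non-negative for all $\al\in R^+$.  In this case $\ell_\al(x)$
counts the affine root hyperplanes parallel to $\ker\al$ that separate
the fundamental alcove from its image under $x^{-1}$.  In particular,
$\ell(x)=\sum_\al\ell_\al(x)$.

Let $\bF$ be the fraction field of the representation ring $R(T)$.
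The group $\wt W$ acts on the group algebra $\bF[\Lambda^\vee]$, with
translations acting by multiplication and $W$ acting on both $\bF$ and
$\Lambda^\vee$.  For each affine simple reflection $s_i$ let
$\partial_i=(1-e^{\al_i})^{-1}(1-e^{\al_i}s_i)$ be the Demazure
operator, where $e^{\al_0}=e^{-\theta}$ and $\theta$ is the highest
root.  If $x=\tau s_{i_1}\cdots s_{i_l}$ is a reduced expression with
$\ell(\tau)=0$, set $\partial_x=\tau\partial_{i_1}\cdots\partial_{i_l}$
and $\cO_x=\partial_x(1)$.  By triangularity, the elements $\cO_x$ for
$x\in\wt W^-$ form an $\bF$-basis of $\bF[\Lambda^\vee]$.  For such
$x$ we have $\tau\cO_x=\cO_{\tau x}$ and
\begin{equation}\label{eq:dem}
  \partial_i\cO_x=\begin{cases}
    \cO_{s_ix} & \text{if $s_ix>x$ and $s_ix\in\wt W^-$},\\
    \cO_x & \text{otherwise.}
  \end{cases}
\end{equation}

The elements $\cO_x$ with $x\in\wt W^-\cap(W\ltimes Q^\vee)$ are the
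Schubert classes in the equivariant $K$-homology $K^T(\Gr_G)$ of the
affine Grassmannian.  They span an $R(T)$-subalgebra of
$\bF[\Lambda^\vee]$; see \cite{lss} and \cite[\S1.3]{kato:loop}.  For
$w\in W$, let $\cO^w\in K(X)$ be the class of the Schubert variety
$\overline{B^-wP/P}$.  The next theorem is due to Kato
\cite{kato:loop,kato:partial}.  We state it as in
\cite[Thm.~1.1]{chow.leung}, after forgetting the torus action on $X$.

\begin{thm}[Kato]\label{thm:kato}
  There is a ring homomorphism $K^T(\Gr_G)\to\QK(X)[q^{-1}]$ given by
  $e^\mu\cO_{wt_{-\nu}}\mapsto q^{-\langle\om,\nu\rangle}\cO^w$.
\end{thm}

Leung and Li used the cohomological version of this map to obtain
vanishing results for Gromov-Witten invariants \cite{leung.li}.  The
extended affine Weyl group is applied to quantum $K$-theory in
\cite{ikn}.

\begin{prop}\label{prop:upper}
  We have $\Phi_d=0$ for all $d>m(X)$.
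\end{prop}
\begin{proof}
  Let $u,v\in W$ be minimal representatives modulo the Weyl group of
  $L$.  Then $x=ut_{-\om^\vee}$ and $y=vt_{-\om^\vee}$ belong to $\wt
  W^-$.  Let $J$ be the $\bF$-span of the basis elements $\cO_z$ for
  which $\ell_\al(z)\geq\ell_\al(y)$ for all $\al\in R^+$.  This space
  is stable under the elements of length zero, and by \eqref{eq:dem}
  also under the simple reflections.  It is therefore stable under
  translations, which means that $J$ is an ideal.  Writing
  $\cO_x\cO_y=\sum c_z\cO_z$ with $c_z\in\bF$, we conclude that every
  $z=wt_{-\nu}$ with $c_z\neq0$ satisfies
  \begin{equation}\label{eq:weak}
    \langle\al,\nu-\om^\vee\rangle\geq-1\qquad\text{for all }\al\in R^+.
  \end{equation}

  By \eqref{eq:dem} the element $\cO_{t_{-\eta}}$ is $W$-invariant, so
  multiplication by it commutes with all the operators $\partial_z$.
  Since $\ell(zt_{-\eta})=\ell(z)+\ell(t_{-\eta})$ for $z\in\wt W^-$,
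  this gives $\cO_z\cO_{t_{-\eta}}=\cO_{zt_{-\eta}}$.  Hence
  $\cO_{xt_{-\eta}}\cO_{yt_{-\eta}}=\sum c_z\cO_{zt_{-2\eta}}$.  Both
  factors on the left lie in $K^T(\Gr_G)$, so we have $c_z\in R(T)$
  and $\nu+2\eta\in Q^\vee$ in each non-zero term.
  Theorem~\ref{thm:kato} shows that every degree in $\cO^u\star\cO^v$
  has the form
  \[
  d=\langle\om,2\om^\vee-\nu\rangle=m(X)-\langle\om,\delta\rangle\,,
  \qquad\text{where }\delta=\nu-\om^\vee+\eta\in Q^\vee.
  \]

  It remains to show that $\delta\geq0$.  Since $\eta$ is dominant,
  \eqref{eq:weak} implies that
  $(\delta,\beta^\vee)\geq-\frac12|\beta^\vee|^2$ for all positive
  coroots $\beta^\vee$.  Write $\delta=\delta_+-\delta_-$, where
  $\delta_\pm$ are non-negative combinations of disjoint sets of
  simple coroots.  Lemma~\ref{lem:sum} gives
  $(\delta,\delta_-)\geq-\frac12|\delta_-|^2$.  On the other hand,
  $(\delta_+,\delta_-)\leq0$ gives
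  $(\delta,\delta_-)\leq-|\delta_-|^2$.  Thus $\delta_-=0$.
\end{proof}

\section{Gromov-Witten varieties of type $E$}\label{sec:E}

In this section $G$ has type $E_6$, $E_7$, or $E_8$.  We identify roots
with coroots by normalizing $(\al,\al)=2$.  Let $\rho$ and $\rho'$ be
the half sums of the positive roots in $R$ and $R'$.  Let $h_j$ be the
Coxeter numbers of the simple factors $L_j$ of $L$, and fix an integer
$c\geq\max h_j$.  A weight is {\em $L$-dominant\/} if it is
non-negative on $R_L^+$.

The following proposition produces logarithmic forms on $M_d$.  The
divisor calculation in its proof is related to the computation of
discrepancies for zastava spaces by Braverman and Finkelberg
\cite{bf}.

\begin{prop}\label{prop:forms}
  Let $d\geq0$, and let $\mu$ be a weight orthogonal to $R'$.  Assume
  that $\mu$ and $\nu=2\rho'-2\rho-c\wt d-2\mu$ are $L$-dominant, and
  that
  \begin{equation}\label{eq:ineq}
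    c+(\rho+\mu,\beta)\geq1\quad\text{and}\quad
    c+(\rho+\nu,\beta)\geq0\qquad
    \text{for all }\beta\in R^+\smallsetminus R_L\,.
  \end{equation}
  Then $\Phi_d\neq0$.
\end{prop}
\begin{proof}
  We first work on $\wt M=\Mb_{0,3}(G/B,\wt d)$, whose boundary
  divisors we denote by $\wt D_{i,e}$.  The bundle $T_{G/B}$ is
  filtered by the line bundles $\cL_\al$ for $\al\in R^+$, and we have
  $\sum_{\al>0}(\al,e)\al=he$, where $h$ is the Coxeter number of $G$.
  By \eqref{eq:pull} and \eqref{eq:det} we obtain
  \[
  \det R\pi_*f^*T_{G/B}=H_{2\rho+h\wt d}
  -\sum_{i,e}\big(\tfrac h2|e|^2+(\rho,e)\big)\wt D_{i,e}\,.
  \]
  The quadratic form $\frac12|e|^2$ is a $W$-invariant polynomial with
  integer coefficients in the fundamental weights, so its class in the
  torsion free Chow ring of $G/B$ is zero.  By \eqref{eq:pull} we have
  \[
  \pi_*f^*(\cL_\la\cdot\cL_{\la'})=(\la,\wt d)H_{\la'}+(\la',\wt d)H_\la
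  -\sum_{i,e}(\la,e)(\la',e)\wt D_{i,e}\,.
  \]
  Applying $\pi_*f^*$ to the quadratic form therefore gives the
  integral relation $H_{\wt d}=\sum\frac12|e|^2\wt D_{i,e}$.  This
  allows us to replace $h$ with $c$ above.  Set $\mu_0=0$,
  $\mu_1=\mu_2=\mu$, and $\mu_3=\nu-2\rho'$.  These weights add up to
  $-2\rho-c\wt d$, so Lemma~\ref{lem:K} and \eqref{eq:H} yield
  \begin{equation}\label{eq:KB}
    K_{\wt M}=\sum_{i=1}^3\ev_i^*\cL_{\mu_i}+\sum_{i,e}a_i(e)\wt D_{i,e}
    -2\wt D_0-\wt D_1-\wt D_2-\wt D_3\,,
  \end{equation}
  where $a_i(e)=\frac c2|e|^2+(\rho+\mu_i,e)$.

  We claim that for all $e>0$ we have $a_0(e)\geq2$,
  $a_1(e)=a_2(e)\geq1$, and $a_3(e)\geq0$, with $a_3(e)\geq1$ if
  $(\om,e)=0$.  By Lemma~\ref{lem:sum} we may assume that $e=\beta$ is
  a positive root, and then only $a_3$ requires an argument.  Let $w'$
  be the longest element in the Weyl group of $R'$.  Since $\nu$ is
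  orthogonal to $R'$, we have
  \begin{equation}\label{eq:a3}
    a_3(\beta)=c+(\rho+\nu,w'\beta)\,.
  \end{equation}
  The element $w'$ permutes $R^+\smallsetminus R_L$ and
  $R_L^+\smallsetminus R'$, so the claim for these roots follows from
  the hypotheses.  If $\beta\in R'$, then $a_3(\beta)$ is $c$ minus the
  height of a root of $L$, which is positive by the choice of $c$.

  Resolve a rational section of $G/B\to G/P'$ to get a smooth
  projective variety $\Omega$ with a map to $G/B$, such that
  $\Omega\to G/P'$ is birational.  Let $Y=\wt M\times_{G/B}\Omega$ be
  the fiber product along $\ev_3$.  By equivariance, $\ev_3$ is a
  locally trivial fibration, compatibly with the boundary and with
  $\wt M^\circ$.  Thus $Y$ is a normal projective variety, the
  boundary of $\wt M$ pulls back to a reduced divisor, and
  $K_Y=K_{\wt M}+K_\Omega-K_{G/B}$, where pullbacks are omitted.  The
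  class $K_\Omega-K_{G/P'}$ is effective, and
  $K_{G/P'}-K_{G/B}=\cL_{2\rho'}$.  For large $k$ the weights
  $\mu+k\om$ and $\nu+k\om$ are dominant, so their line bundles are
  globally generated.  It now follows from \eqref{eq:KB} and the claim
  that
  \[
  K_Y+\sum_{(\om,e)>0}\wt D_{3,e}+k\sum_{i=1}^3\ev_i^*\cL_\om
  \]
  is effective on $Y$.  The natural morphism $Y\to M_d$ is birational
  by Proposition~\ref{prop:lift}, and it maps the reduced divisor in
  the middle term into $D_3$.  Pushing forward, we find that condition
  (c) of Theorem~\ref{thm:crit} holds.
\end{proof}

Usually $\mu$ can be taken to be a multiple of $\om$.  Given an integer
$s$, set $\Psi(\gamma)=\frac c2|\gamma|^2+(\rho-s\om,\gamma)$ for
$\gamma\in Q^\vee$, and $\psi(n)=\Psi(\wt n)$ for $n\in\Z$.

\begin{cor}\label{cor:psi}
  Let $d\geq0$.  If $\psi(n)\geq1$ and $\psi(d)-\psi(d-n)\leq sn$ for
  $1\leq n\leq6$, then $\Phi_d\neq0$.
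\end{cor}
\begin{proof}
  For $\delta$ in the root lattice of $L$ we have $\Psi(\wt
  n+\delta)-\Psi(\wt n)=\frac c2|\delta|^2+(c\wt n+\rho,\delta)$.  This
  is non-negative by Lemma~\ref{lem:sum}, because $|(c\wt
  n+\rho,\al)|<c$ for all $\al\in R_L$.  Hence
  $\Psi(\gamma)\geq\psi(n)$ whenever $(\om,\gamma)=n$.

  Apply Proposition~\ref{prop:forms} with $\mu=-s\om$.  The
  restriction of $-\wt d$ to $L_j$ is a minuscule or zero weight
  $\varpi$, and $2\rho-2\rho'$ restricts to $h_j\varpi$.  So $\nu$
  restricts to $(c-h_j)\varpi$, which is dominant.  Let $\beta\in
  R^+\smallsetminus R_L$ and $n=(\om,\beta)$, so that $1\leq n\leq6$.
  Then $c+(\rho+\mu,\beta)=\Psi(\beta)\geq\psi(n)\geq1$, and
  \eqref{eq:a3} gives
  \[
  c+(\rho+\nu,w'\beta)=\Psi(\wt d-\beta)-\Psi(\wt d)+sn
  \geq\psi(d-n)-\psi(d)+sn\geq0\,.\qedhere
  \]
\end{proof}

To compute $\psi$, let $c_1$ be the index of $X$, and write $\wt
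n=n\om/|\om|^2-\sum_j\varpi_j$, where $\varpi_j$ is a minuscule or
zero weight in the span of the roots of $L_j$.  Since
$2(\rho,\om)=c_1|\om|^2$ and $2(\rho,\varpi_j)=h_j|\varpi_j|^2$, we
have
\begin{equation}\label{eq:psi}
  \psi(n)=\frac{c\,n^2}{2|\om|^2}+\Big(\frac{c_1}2-s\Big)n
  +\frac12\sum_j(c-h_j)|\varpi_j|^2\,.
\end{equation}
If $L_j$ has type $A$ and its $a$-th node is adjacent to the node of
$\om$, then $|\varpi_j|^2=r(h_j-r)/h_j$, where $r$ is the remainder of
$an$ modulo $h_j$.  For the factor $D_5$ of $E_8/P_6$ we have
$|\varpi_j|^2=0,\frac54,1,\frac54$ for $n\equiv0,1,2,3$ modulo $4$.

\begin{thm}\label{thm:E}
  If $d_X(2)<d\leq m(X)$ and $(X,d)\neq(E_8/P_4,29)$, then
  $\Phi_d\neq0$.
\end{thm}
\begin{proof}
  Formula \eqref{eq:psi} gives the following values.
  \[
  \begin{array}{c|ccc|cc|l}
    X & L & |\om|^2 & c_1 & c & s & \psi(1),\psi(2),\dots\\ \hline
    E_7/P_4 & A_1A_2A_3 & 12 & 8 & 4 & 4 & 1,1,2,3,5,6,9,11,14,17,21,24\\ \hline
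    E_7/P_5 & A_4A_2 & 15/2 & 10 & 5 & 5 & 1,2,3,6,9,12,17,22,27\\ \hline
    E_8/P_3 & A_1A_6 & 14 & 13 & 8 & 7 & 2,1,3,3,7,8,12,15,21,24,\\
    &&&&&& 31,36,44,49\\ \hline
    E_8/P_4 & A_1A_2A_4 & 30 & 9 & 6 & 5 & 2,1,1,1,2,1,4,4,5,6,\\
    &&&&&& 9,9,13,14,16,19,23,24,29,31,\\
    &&&&&& 35,39,44,46,52,56,61,66,72,75\\ \hline
    E_8/P_5 & A_4A_3 & 20 & 11 & 5 & 5 & 1,2,3,4,6,8,10,12,15,18,\\
    &&&&&& 21,24,28,32,36,40,45,50,55,60\\ \hline
    E_8/P_6 & D_5A_2 & 12 & 14 & 9 & 8 & 2,2,1,4,7,8,14,18,22,30,37,42
  \end{array}
  \]
  The only increments $\psi(n)-\psi(n-1)$ larger than $s$ are at
  $n=13$ for $E_8/P_3$ and at $n=25,29$ for $E_8/P_4$.  Each of them
  equals $s+1$ and is followed by an increment smaller than $s$.
  Since $E_6/P_5\cong E_6/P_3$, Corollary~\ref{cor:psi} leaves four
  cases.  For these we use Proposition~\ref{prop:forms} with the
  following data.
  {\small
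  \[
  \begin{array}{c|cccc}
    (X,d) & (E_6/P_3,5) & (E_7/P_5,10) & (E_8/P_3,13) & (E_8/P_4,25)\\ \hline
    c & 7 & 7 & 7 & 5\\
    \wt d & 2\om_3-\om_1 & 2\om_5-\om_6 & 2\om_3-\om_1-\om_7
      & 2\om_4-\om_2-\om_3\\
    2\rho-2\rho' & 2\om_1+8\om_3 & 8\om_5+3\om_6 & 2\om_1+8\om_3+7\om_7
      & 2\om_2+3\om_3+6\om_4\\
    \mu & \om_1-7\om_3 & \om_6-7\om_5 & \om_1-7\om_3 & \om_2-5\om_4\\
    \nu & 3\om_1-8\om_3 & 2\om_6-8\om_5 & 3\om_1-8\om_3
      & \om_2+2\om_3-6\om_4
  \end{array}
  \]}%
  As $\mu$ and $\nu$ are $L$-dominant, it is enough to check
  \eqref{eq:ineq} for the lowest root $\beta$ with each given value
  $n=(\om,\beta)$.  We list these roots by their coefficients on the
  simple roots, each followed by the two left hand sides of
  \eqref{eq:ineq}.
  {\small
  \[
  \begin{array}{c|cccc}
    n & E_6/P_3 & E_7/P_5 & E_8/P_3 & E_8/P_4\\ \hline
    1 & 001000\ (1,0) & 0000100\ (1,0) & 00100000\ (1,0) & 00010000\ (1,0)\\
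    2 & 112210\ (1,1) & 0112210\ (1,0) & 11221000\ (1,1) & 01121000\ (1,1)\\
    3 & & 1123321\ (1,0) & 12343210\ (3,2) & 11232100\ (1,2)\\
    4 & & & 22454321\ (4,4) & 12243210\ (2,2)\\
    5 & & & & 12354321\ (3,4)\\
    6 & & & & 23464321\ (3,5)
  \end{array}
  \]}%
  All the inequalities hold.
\end{proof}

In the remaining degree, a general curve moves in a ruled surface with
three of its points fixed, and this rules out logarithmic forms.

\begin{thm}\label{thm:gap}
  For $X=E_8/P_4$ we have $\Phi_{29}=0$.
\end{thm}
\begin{proof}
  The Levi subgroup of $P_1\cap P_8$ has type $D_6$, with simple roots
  $\al_7,\al_6,\al_5,\al_4,\al_3,\al_2$ in the standard order.  Its
  vector representation defines a bundle $\cV$ of rank $12$ on
  $G/(P_1\cap P_8)$, with a non-degenerate symmetric form that takes
  values in a line bundle.  The Grassmann bundle $\OG(4,\cV)$ is
  $G/(P_1\cap P_4\cap P_8)$, and its projection to $X$ embeds each
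  fiber.

  By Proposition~\ref{prop:lift}, a general map $f:\bP^1\to X$ of
  degree $29$ has a lift to $G/B$ of degree
  $2\om_4-\om_1-\om_2-\om_8$.  This degree takes the values
  $0,0,0,2,0,-1$ on the above roots.  After a twist, the pullback of
  $\cV$ to $\bP^1$ therefore has a form with values in $\cO(3)$ and a
  complete self-dual flag whose successive quotients have degrees
  \[
  0,0,0,0,\ 2,2,1,1,\ 3,3,3,3\,.
  \]
  The member $S$ of rank four is the section of $\OG(4,\cV)$ that
  induces $f$.  We have $S\cong\cO^{\oplus4}$, and $N=S^\perp/S$ is
  isomorphic to $\cO(2)^{\oplus2}\oplus\cO(1)^{\oplus2}$.  The class of
  the extension $S^\perp$ lies in $H^1(N^*)\otimes H^0(S)$.  Since
  $H^1(N^*)$ has dimension two, this class belongs to $H^1(N^*)\otimes
  H^0(U)$ for some trivial subbundle $U\subset S$ of rank two.  It
  follows that $S^\perp/U\to N$ has a splitting.  Its image is a
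  non-degenerate subbundle of $U^\perp/U$, whose orthogonal complement
  has rank four and contains $S/U$.  The isotropic planes in this
  complement that belong to the same family as $S/U$ form a ruled
  surface $\Sigma\to\bP^1$.  Taking their inverse images in $U^\perp$
  gives a morphism $\Sigma\to\OG(4,\cV)\to X$, which embeds the
  rulings and restricts to $f$ on the section $C_0$ defined by $S/U$.
  The normal bundle of $C_0$ is
  $\bigwedge^2(S/U)^*\otimes\cO(3)=\cO(3)$.

  Let $p_1,p_2,p_3\in C_0$ be the marked points.  Since
  $H^1(\Sigma,\cO_\Sigma)=0$, the curve $C_0$ lies in a pencil whose
  other members cut out $p_1+p_2+p_3$ on $C_0$.  Each member is a
  section together with some of the rulings through the points $p_i$,
  and is smooth at these points.  Exactly one member contains the
  ruling through $p_3$.  Blowing up the three points produces a family
  of automorphism-free stable maps with smooth total space.  We obtain
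  a rational curve $C$ through $f$ in the smooth locus of $M=M_{29}$,
  such that $\ev$ is constant on $C$ and $D_3\cdot C=1$.

  If $f$ is very general, then $C$ is free \cite[II.3.11]{kollar}, so
  $K_M\cdot C\leq-2$.  For every line bundle $A$ on $X^3$, the class
  $K_M+D_3+\ev^*A$ thus has negative degree on a curve through a very
  general point of $M$.  It is not effective, and
  Theorem~\ref{thm:crit} gives $\Phi_{29}=0$.
\end{proof}

\section{Gromov-Witten varieties of type $F_4$}\label{sec:F}

Let $X=F_4/P_3$.  This variety has dimension $20$ and index $7$, and
$d_X(2)=4$.  We use the coordinates $\al_1=\ep_2-\ep_3$,
$\al_2=\ep_3-\ep_4$, $\al_3=\ep_4$, and
$\al_4=\frac12(\ep_1-\ep_2-\ep_3-\ep_4)$, in which
$\om^\vee=2\om=3\ep_1+\ep_2+\ep_3+\ep_4$.

\begin{prop}\label{prop:F5}
  The map $\ev:M_5\to X^3$ is generically finite onto its image.  In
  particular, $\Phi_5\neq0$.
\end{prop}
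\begin{proof}
  Set $X'=G/P_4$ and $X''=G/(P_3\cap P_4)$.  The grading by
  $\om_4^\vee$ defines a subbundle $T_1\subset T_{X'}$ of rank $8$,
  with quotient $T_2$ of rank $7$.  The variety $X''$ is a bundle of
  six-dimensional quadrics in $\bP(T_1)$, and $T_{X''/X}$ maps
  isomorphically onto the tautological line in $T_1$.  The pullback of
  $T_X$ to $X''$ therefore has a filtration with quotients
  $T_{X''/X'}$, $T_1/T_{X''/X}$, and $T_2$.

  Consider the $T$-stable curve through the base point of $X'$ defined
  by the root $\ep_1$.  Its coroot is $\om_4^\vee$, which is central
  in the Levi subgroup of $P_4$.  Over this curve the quadric bundle
  is therefore trivial, and we have $T_1=\cO(1)^{\oplus8}$ and
  $T_2=\cO(2)^{\oplus7}$.  Lift the curve to $X''$ by parametrizing a
  smooth plane section of the quadric, and let $f:\bP^1\to X$ be the
  projection of this lift.  The three quotients pull back to
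  $\cO(2)^{\oplus6}$, $\cO(2)^{\oplus2}\oplus\cO(1)^{\oplus5}$, and
  $\cO(2)^{\oplus7}$.  Their total degree is $35$, so $f$ has degree
  $5$.  Furthermore $H^0(\bP^1,f^*T_X(-3))=0$, so $\ev$ is unramified
  at $f$.  The direct image of a non-zero torsion free sheaf under a
  generically finite map is non-zero, so Theorem~\ref{thm:crit}
  applies.
\end{proof}

Let $V=\bigoplus_{k=-3}^3V_k$ be the representation of dimension $26$,
graded by $\om^\vee$, and let $b$ be its invariant symmetric form.
The weights of $V_3$ are $\ep_1$ and
$\sigma=\frac12(\ep_1+\ep_2+\ep_3+\ep_4)$, and those of $V_2$ are
$\sigma-\ep_i$ for $i=2,3,4$.  Let $S\subset V\otimes\cO_X$ and $S'$
be the homogeneous bundles defined by $V_3$ and $(V_2\oplus V_3)/V_3$.
Both have determinant $\cL_{-\om}$.  Let $x\in H^2(X)$ and $y\in
H^4(X)$ be the classes of $\om$ and $\al_4^2$.  Adding the squares of
the weights modulo the invariant $\sum\ep_i^2$, we get
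\begin{equation}\label{eq:ch}
  \ch_2(S)=\tfrac14(x^2+y)\,,\qquad\ch_2(S')=-\tfrac12y\,,\qquad
  \ch_2(T_X)=\tfrac12x^2+y\,.
\end{equation}
We have $\wt2=\ep_1+\ep_4$ and $\wt6=\om^\vee$.  By
Proposition~\ref{prop:lift}, it follows that
$f^*S\cong\cO(-1)^{\oplus2}$ for a general map $f$ of degree $2$, while
$f^*S\cong\cO(-3)^{\oplus2}$ and $f^*S'\cong\cO(-2)^{\oplus3}$ for a
general map of degree $6$.

Let $f:\bP^1\to X$ be any map, and regard two sections $v,v'$ of
$f^*S(3)$ as cubic polynomials with values in $V$.  The Lie algebra of
$G$ sends $V_3$ into $\bigoplus_{k\geq-1}V_k$, which is orthogonal to
$V_3$.  Hence $b(v(t),v'(u))$ is divisible by $(t-u)^2$.  Its
antisymmetrization is then divisible by $(t-u)^3$, so we have
\begin{equation}\label{eq:I}
  b(v(t),v'(u))-b(v(u),v'(t))=I(v,v')\,(t-u)^3
\end{equation}
for an alternating form $I$ on $H^0(\bP^1,f^*S(3))$.

\begin{lemma}\label{lem:I}
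  The form $I$ is non-zero for a general map of degree $6$.
\end{lemma}
\begin{proof}
  Let $Y_1,Y_2,Y_3$ be root vectors for the negatives of the
  orthogonal long roots $\ep_1+\ep_2$, $\ep_1-\ep_2$, $\ep_3+\ep_4$.
  Set $\gamma(t)=\exp(tY_1+tY_2+t^3Y_3)$ and $f(t)=\gamma(t).P$.  The
  weight vectors of $V_3$ are highest weight vectors for the three
  commuting copies of $\mathfrak{sl}_2$, of weights $(1,1,0)$ and
  $(1,0,1)$.  Applying $\gamma(t)$ to them gives polynomials $v$ and
  $v'$ of degrees $2$ and $4$, whose leading coefficients have weights
  $-\ep_1$ and $-\sigma$.  Thus $f^*S\cong\cO(-2)\oplus\cO(-4)$, and
  $f$ has degree $6$.  The constant and leading coefficients of $v$
  pair non-trivially, so $I(v,tv)\neq0$.  Since
  $H^1(\bP^1,f^*S(3))=0$, both sections extend to nearby maps, and the
  lemma follows because $M_6$ is irreducible.
\end{proof}

\begin{thm}\label{thm:F6}
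  For $X=F_4/P_3$ we have $\Phi_6=0$.
\end{thm}
\begin{proof}
  Assume that $\Phi_6\neq0$, and set $M=M_6$.  By
  Theorem~\ref{thm:crit} and the symmetry of the marked points, there
  is an effective divisor $Z$ of class $3K_M+D_1+D_2+D_3+\ev^*A$, for
  some line bundle $A$ on $X^3$.

  Let $F$ be a component of a general non-empty fiber of $\ev$.  Its
  dimension $n$ is at least $62-60=2$.  Let $\varphi$ be the morphism
  to quasimaps for $\cL_\om$, and let $C\subset F$ be the inverse
  image of a general linear space of codimension $n-1$.  As
  $\varphi|_F$ is generically injective, $C$ is an irreducible curve
  with $h=H_\om\cdot C>0$.  We can arrange that $C$ is not contained
  in any given proper closed subset of $M$, and that it avoids any
  given closed subset of $F$ whose image under $\varphi$ has dimension
  at most $n-2$.  In particular, $C$ is not contained in $Z$, and it
  avoids any given subset of codimension two in $M$.

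  An unmarked tail moves in a family of positive dimension with its
  node fixed.  A marked tail of degree $e\geq3$ moves with both its
  node and its marked point fixed, because $\dim\Mb_{0,2}(X,e)=19+7e$
  and $d_X(2)=4$.  The corresponding boundary divisors of $F$ are
  contracted by $\varphi$, so $C$ avoids them.  By generic smoothness
  and Bertini's theorem, $C$ is a smooth curve in $M^\circ$ that meets
  the boundary transversally, in $a_1$ points of
  $\bigcup_{i>0}D_{i,1}$ and $a_2$ points of $\bigcup_{i>0}D_{i,2}$.
  At the latter points we may assume that $S$ pulls back to
  $\cO(-1)^{\oplus2}$ on the tail.  By \eqref{eq:H} we have
  $a_1+2a_2=3h$.

  Now restrict the universal curve to $C$, and pull all classes and
  bundles back to this surface.  Equation \eqref{eq:pull} gives
  \[
  x\cdot\xi=h\,,\qquad x\cdot K_\pi=h\,,\qquad
  x^2=12h-a_1-4a_2=9h-2a_2\,,
  \]
  and $\xi^2=\xi\cdot K_\pi=0$.  For any vector bundle $\cV$, the
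  Grothendieck-Riemann-Roch theorem gives $\deg
  R\pi_*\cV=\ch_2(\cV)-\frac12c_1(\cV)\cdot K_\pi$.  The bundles
  $S(2\xi)$ and $S'(\xi)$ have no cohomology on a general fiber.  Let
  $l,l'\geq0$ be the lengths of the torsion sheaves $R^1\pi_*S(2\xi)$
  and $R^1\pi_*S'(\xi)$.  From \eqref{eq:ch} we obtain
  \begin{equation}\label{eq:l}
    l=\tfrac32h-\tfrac14(x^2+y)\,,\qquad l'=\tfrac12(h+y)\,,\qquad
    2l+l'=a_2-h\,.
  \end{equation}

  The sheaf $\cS=\pi_*S(3\xi)$ is a vector bundle of rank two on $C$,
  and $\deg\cS\geq\deg R\pi_*S(3\xi)=-l-h$.  Its local sections are
  families of cubics with values in $V$, so by Lemma~\ref{lem:I} the
  identity \eqref{eq:I} defines a non-zero homomorphism
  $I:\bigwedge^2\cS\to\cO_C$.  At a point of $D_{i,2}$ every local
  section vanishes on the tail, so the corresponding cubic vanishes at
  the $i$-th marked point of $\bP^1$.  By \eqref{eq:I}, $I$ is zero at
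  each of these $a_2$ points.  Hence $\deg\cS\leq-a_2$, and
  \[
  l\geq a_2-h=2l+l'\,.
  \]
  This forces $l=l'=0$.  Then \eqref{eq:l} gives $y=-h$ and $a_2=h$,
  so $a_1=h$ and $x^2=7h$.  It follows that $\deg
  R\pi_*T_X=\frac12x^2+y-\frac72h=-h$, and Lemma~\ref{lem:K} yields
  $K_M\cdot C=h-a_1-a_2=-h$.  We conclude that $Z\cdot
  C=-3h+a_1+a_2=-h<0$, which is impossible since $C\not\subset Z$.
\end{proof}

\section{Quantum $K$-theory}\label{sec:QK}

We return to an arbitrary flag variety $X$ of Picard rank one.  Only
the small degrees remain to be treated.

\begin{lemma}\label{lem:small}
  We have $\Phi_d\neq0$ for $0\leq d\leq d_X(2)$.
\end{lemma}
\begin{proof}
  The case $d=0$ is the product of $K(X)$, so let $d>0$.  Write
  $\cZ_d\subset X^2$ for the image of $M_d$ under $\ev_1\times\ev_2$.
  These irreducible varieties increase with $d$.  If
  $\cZ_{d-1}=\cZ_d$, then each fiber of the first projection
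  $\cZ_{d-1}\to X$ contains all lines that it meets.  Since $X$ is
  connected by chains of lines, this would give $\cZ_{d-1}=X^2$,
  contrary to $d\leq d_X(2)$.  Hence $\dim\cZ_{d-1}<\dim\cZ_d$.

  Push the sum \eqref{eq:Phi} forward to $X^2$.  The terms with $r>0$
  are supported on $\cZ_{d-1}$.  The term with $r=0$ gives
  $[\cO_{\cZ_d}]$, because $M_d\to\cZ_d$ is a map of projective
  varieties with rational singularities whose general fibers are
  unirational \cite[\S2 and Prop.~4.1]{bcmp:rc}.  The result is
  non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The degrees $d\leq d_X(2)$ occur by Lemma~\ref{lem:small}, and the
  degrees $d>m(X)$ do not occur by Proposition~\ref{prop:upper}.
  According to the tables in the introduction, there are degrees in
  between only in type $E$ and for $F_4/P_3$.  The first case is
  settled by Theorems \ref{thm:E} and \ref{thm:gap}, and the second by
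  Proposition~\ref{prop:F5} and Theorem~\ref{thm:F6}.  The statement
  about the square of a point follows from the last part of
  Theorem~\ref{thm:crit}.
\end{proof}

\begin{remark}
  The same degrees occur in the equivariant ring $\QK_T(X)$.  Indeed,
  if $\Phi_d=0$, then the proof of Theorem~\ref{thm:crit} shows that
  the complex $R\ev_*\cO_M(-D_3)$ is itself zero.
\end{remark}

\begin{remark}
  Every degree that occurs in quantum cohomology also occurs in
  $\QK(X)$, and $d_X(2)$ occurs in quantum cohomology by \cite{fw}.
  Together with Proposition~\ref{prop:F5}, this shows that the two
  rings have the same largest degree outside type $E$, and also
  whenever $m(X)=d_X(2)$.  For $E_8/P_4$ and $E_8/P_5$ the largest
  degrees differ, since $c_1\,m(X)>2\dim X$.  We have not compared them
  for the other spaces of type $E$.  For flag varieties of higher
  Picard rank Theorem~\ref{thm:crit} still applies, but we do not
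  determine the set of degrees in that generality.
\end{remark}

\end{document}
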